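\documentclass{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\pp}{\mathfrak p}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cl}{Cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Short geodesics and commensurability classes]{The short geodesic conjecture for almost all commensurability classes of arithmetic hyperbolic surfaces and $3$-manifolds}
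\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the commensurability classes of arithmetic hyperbolic $2$- or $3$-orbifolds in which some member has a closed geodesic of length at most $L$. No restriction is placed on the invariant trace field or on its degree. For every $L\geq 2$, the number of such classes that contain an orbifold of volume at most $V$ has order of magnitude exactly $V$, while the number of all classes containing such an orbifold is $\gg V\log V$. Hence the short geodesic conjecture holds, with any prescribed constant, for a set of commensurability classes of density one. This was known for a fixed trace field. We also show that, for a fixed absolutely simple real Lie group, only $X^{o(1)}$ fields of discriminant at most $X$ are trace fields of arithmetic lattices with a closed geodesic of bounded length.
\end{abstract}
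\maketitle
\tableofcontents

\section{Introduction}

Let $\K$ be $\R$ or $\C$, so that the arithmetic lattices of $\PSL(2,\K)$ uniformize the orientable arithmetic hyperbolic orbifolds of dimension $2$ or $3$. The \textbf{short geodesic conjecture} predicts a positive lower bound for the lengths of closed geodesics on all of these orbifolds \cite[\S 12.3]{MaRe}. It follows from Lehmer's conjecture, it implies that Salem numbers do not accumulate at $1$, and it is open. In this paper we settle its statistical form: in almost every commensurability class, no orbifold has a short geodesic.

Linowitz, McReynolds, Pollack and Thompson \cite{LMPT} proved this for the classes with a given invariant trace field. For one field, however, the conjecture itself is a consequence of Northcott's theorem. Any sequence of counterexamples has trace fields of unbounded degree, and so it is natural to count over all fields together. One cannot simply add up the estimates for the individual fields. A field of discriminant $\Delta$ contributes with a weight of about $\Delta^{-3/2}$, and the known upper bounds for the number of number fields are much too large for such a sum to converge. We bound instead the number of fields in which a short geodesic can occur. It is subexponential in the degree, and we prove that the contribution of these fields decays exponentially.

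We use two ways of measuring a commensurability class $\cC$. Let $\Vol_1(\cC)$ be the covolume of the norm one group of a maximal order in the associated quaternion algebra, as in \cite{LMPT}. Let $\Vol_2(\cC)$ be the smallest volume of an orbifold in $\cC$. For $a\in\{1,2\}$ write $\cN_a(V)$ for the number of classes with $\Vol_a(\cC)\leq V$; it is finite by a theorem of Borel \cite{Bor81}. Write $\cN_a(V,L)$ for the number of these classes in which some orbifold, of any volume, has a closed geodesic of length at most $L$. Here a closed geodesic is a conjugacy class of loxodromic (including hyperbolic) elements, and its length is their translation length. Our main estimate is the following.

\begin{theorem}\label{thm:Main}
There is an absolute constant $C$ such that, for $\K\in\{\R,\C\}$, $a\in\{1,2\}$, $L\geq 1$ and $V\geq 3$,
$$\cN_a(V,L)\leq \exp\left(Ce^{27L}\right)\,V(\log V)^{a/2-1}.$$
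\end{theorem}

All the results of the paper are unconditional. We now describe the consequences of Theorem \ref{thm:Main} and of its proof.

\subsection{Density of classes with a short geodesic}
The dependence on $V$ in Theorem \ref{thm:Main} is sharp.

\begin{theorem}\label{thm:Density}
Let $\K\in\{\R,\C\}$ and $L\geq 2$. As $V\to\infty$,
$$\cN_1(V,L)\asymp_L \frac{V}{\sqrt{\log V}},\qquad \cN_2(V,L)\asymp_L V,\qquad \frac{\cN_a(V,L)}{\cN_a(V)}\ll_L(\log V)^{-a/2}\quad(a=1,2).$$
\end{theorem}

Since Theorem \ref{thm:Main} is uniform in $L$, the length may grow with the volume.

\begin{corollary}\label{cor:Growth}
For all but a proportion $(\log V)^{-a/2+o(1)}$ of the classes $\cC$ with $\Vol_a(\cC)\leq V$, every closed geodesic on every orbifold in $\cC$ is longer than $\frac1{30}\log\log\log V$.
\end{corollary}

\subsection{Trace fields of lattices in simple Lie groups}
Margulis conjectured a similar lower bound for arithmetic lattices in other simple groups; see \cite{PhTh} for the statement and its relation to Lehmer's problem. We show that it can fail only along a very thin set of trace fields.

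\begin{theorem}\label{thm:Fields}
Let $G$ be a connected, non-compact, center-free real Lie group whose complexified Lie algebra is simple, and let $L\geq1$. Let $\mathcal K$ be the set of adjoint trace fields of those arithmetic lattices in $G$ whose locally symmetric orbifold has a closed geodesic of length at most $L$. Then $\mathcal K$ contains at most $\exp(O_{G,L}(\sqrt{d\log 2d}))$ fields of degree at most $d$. For $X\geq 16$ it contains at most $\exp(O_{G,L}(\sqrt{\log X\log\log X}))$ fields of discriminant at most $X$.
\end{theorem}

\subsection{Comparison with previous work}
The closest result is \cite[Theorem 1.1]{LMPT}. For a fixed field $k$ and large $L$, it shows that $\asymp_{k,L}V/\sqrt{\log V}$ of the $\asymp_k V$ classes with trace field $k$ and $\Vol_1\leq V$ have a geodesic of length at most $L$. Theorem \ref{thm:Density} says that the first order of magnitude does not change when all fields are allowed, and it also treats the ordering by minimal volume. For surfaces with trace field $\Q$, \cite[Theorem 1.3]{LMPT} gives a lower bound of order $\log\log V$ for the systole of almost every class. Corollary \ref{cor:Growth} covers all fields and both dimensions, but it does not reach that rate.

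For an individual orbifold with trace field of degree $d$, Dobrowolski's theorem \cite{Dob} bounds the lengths below by a multiple of $(\log\log d/\log d)^3$. We do not improve this. The Benjamini--Schramm convergence theorems of Fr\k{a}czyk \cite{Fra} and of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR} allow unbounded degree. They show that the thin part of a large congruence manifold has small relative volume, which leaves open how often it is empty.

We use the quantitative form of Bilu's equidistribution theorem \cite{Bilu} given in \cite[Section 3]{Fra}. We also use the observation from \cite[Sections 3 and 7]{Fra} that a short geodesic forces the trace field to have few small primes and a quadratic extension of small relative discriminant. Our Lemmas \ref{lem:Energy}, \ref{lem:Norm} and \ref{lem:SmallPrimes} are versions of these results, with proofs included to track the dependence on $L$.

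Dubickas and Konyagin \cite{DuKo} bounded the number of integer polynomials of given degree and bounded Mahler measure. Their bound is exponential in the degree, with a base that grows with the measure, so it cannot give Theorem \ref{thm:Main} for large $L$. For the numbers that arise from geodesics we obtain a subexponential bound by combining equidistribution with Newton's identities. The inductive step is modeled on Pisot's argument that an integer sequence close to a geometric progression is determined by its first terms (see \cite[Chapter I]{Salem}). Playing discriminant and regulator bounds against the class number in the volume formula goes back to Chinburg and Friedman \cite{ChFr}.

\subsection{Outline of the paper}
Section \ref{sec:Background} collects the facts that we quote and attaches an algebraic unit $\lambda$ to a short geodesic. In Section \ref{sec:Circle} we count the possible units of each degree. Section \ref{sec:Field} estimates the invariants of a trace field that is compatible with a given $\lambda$. In Section \ref{sec:Algebras} we count the classes with given $\lambda$ and given trace field. These bounds are summed in Section \ref{sec:Main}. In dimension $3$ one unit can be compatible with infinitely many fields, and possible exceptional zeros of their $L$-functions need separate treatment. Theorems \ref{thm:Density} and \ref{thm:Fields} and Corollary \ref{cor:Growth} are proved in Section \ref{sec:Applications}. A reader interested only in surfaces can omit Section \ref{ssec:Quadratic} and Cases 2 and 3 of Section \ref{sec:Main}.

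\subsection{Notation}
\begin{itemize}
\item For a number field $k$, we write $\Delta_k$ for the absolute value of the discriminant, $(r_1,r_2)$ for the signature, $R_k$ for the regulator and $w_k$ for the number of roots of unity.
\item $h_k$ and $h_k^+$ are the orders of the class group $\Cl(k)$ and of the narrow class group $\Cl^+(k)$. We put $t_k:=|\Cl^+(k)/\Cl^+(k)^2|$.
\item $\pi_k(x)$ counts the primes of $k$ of norm at most $x$, and $\kappa_k$ is the residue of $\zeta_k$ at $1$.
\item For a quadratic extension $l/k$, we write $\Delta_{l/k}=\Delta_l/\Delta_k^2$ for the norm of the relative discriminant. If $\chi$ is the associated Hecke character, then $L(s,\chi)=\zeta_l(s)/\zeta_k(s)$, and we put
$$B(\chi):=\sup_{\sigma>1}L(\sigma,\chi)^{-1}\geq 1.$$
\item The length bound $L$ is always at least $1$. Implied constants are absolute unless a subscript or the text says otherwise. The symbol $\lesssim$ is defined in Section \ref{sec:Field}.
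\end{itemize}

\section{Background}\label{sec:Background}

\subsection{Commensurability classes and their volumes}
Let $k\subset\K$ be a number field of degree $d$ that is dense in $\K$ and whose other Archimedean places are all real. We call such a field \textbf{admissible}. Let $A$ be a quaternion algebra over $k$ that splits at the place given by the inclusion and ramifies at the other Archimedean places. Then $A$ is determined by the product $\dd(A)$ of its finite ramified primes. The norm one group of a maximal order of $A$ projects to a lattice in $\PSL(2,\K)$. This gives a bijection between isomorphism classes of pairs $(k,A)$ and commensurability classes of arithmetic orbifolds. Up to conjugation by an isometry, every lattice in the class of $(k,A)$ lies in $A^\times/k^\times$. See \cite[Chapter 8]{MaRe} for these facts.

For a squarefree ideal $\dd$ put
$$\varphi_a(\dd):=\prod_{\pp\mid\dd}\frac{\Nm\pp-1}{a}.$$
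By Borel's formulas \cite{Bor81}, in the form given in \cite[Section 2]{ChFr} (see also \cite[Chapter 11]{MaRe}), the class $\cC$ of $(k,A)$ satisfies
\begin{equation}\label{eq:Volume}
\Vol_a(\cC)\asymp\frac{\Delta_k^{3/2}\zeta_k(2)}{(4\pi^2)^{d}\,t(A)^{a-1}}\,\varphi_a(\dd(A)).
\end{equation}
Here the type number $t(A)$ is the order of a quotient of $\Cl^+(k)/\Cl^+(k)^2$, so $1\leq t(A)\leq t_k$.

\subsection{Closed geodesics}

\begin{definition}
Let $\cS_r(n,L)$ be the set of non-zero algebraic integers of degree $n$ that have at most $r$ conjugates off the unit circle and no conjugate of modulus greater than $e^L$.

A \textbf{short pair} $(k,\lambda)$ consists of a unit $\lambda\in\bigcup_n\cS_4(n,L)$ of infinite order and an extension $k$ of degree at most $2$ of $F:=\Q(\lambda+\lambda^{-1})$, such that $\lambda\notin k$.
\end{definition}

If $(k,\lambda)$ is short, then so is $(F,\lambda)$, the extension $k(\lambda)/k$ is quadratic, and $\lambda$ has degree $2[F:\Q]$.

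\begin{lemma}\label{lem:Geodesic}
Suppose that an orbifold in the class of $(k,A)$ has a closed geodesic of length at most $L$. Then there is a short pair $(k,\lambda)$ such that no prime dividing $\dd(A)$ splits in $k(\lambda)$. If $\K=\R$, then $k=F$.
\end{lemma}

\begin{proof}
This is standard; compare \cite[\S 12.3]{MaRe}. Let $g\in A^\times$ represent a loxodromic element of translation length $\ell\leq L$, and let $\lambda\in\K$ be the ratio of its eigenvalues, with $|\lambda|=e^\ell$. Then $\lambda+\lambda^{-1}\in k$. Some power of $g$ is a scalar multiple of a norm one element of an order, so $\lambda$ is a unit.

The characteristic polynomial of $g$ is irreducible over $k$. Otherwise $A$ would be split, $k$ would be $\Q$ or imaginary quadratic, and $\lambda$ would be a unit of infinite order in $k$. The non-trivial automorphism of $k[g]/k$ inverts $\lambda$. Hence $l:=k(\lambda)\simeq k[g]$ is a quadratic extension of $k$ that embeds in $A$, and no place that ramifies in $A$ splits in $l$.

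In particular, $|\tau(\lambda)|=1$ for every embedding $\tau$ of $l$ above a ramified real place. The remaining $2[\K:\R]$ embeddings send $\lambda$ to numbers of modulus $e^{\pm\ell}$, half of them with each sign. So $\lambda\in\cS_4(n,L)$ for some $n$. At most $[\K:\R]$ embeddings of $l$ fix $\lambda$, and therefore $[k:F]=[l:\Q(\lambda)]\leq[\K:\R]$.
\end{proof}

\subsection{Discriminants, regulators and zeta functions}
Let $M$ be a number field of degree $m$. Minkowski's bound gives $m\ll\log 2\Delta_M$. Odlyzko's unconditional bound \cite{Odl} gives
\begin{equation}\label{eq:Odlyzko}
\Delta_M\gg 60^{m}\qquad\text{if $M$ has at most one complex place.}
\end{equation}
We use the class number formula and Friedman's bound \cite[p.~620, Corollary]{Fri}:
\begin{equation}\label{eq:Regulator}
\kappa_M=\frac{2^{r_1}(2\pi)^{r_2}h_MR_M}{w_M\Delta_M^{1/2}},\qquad \frac{R_M}{w_M}\gg\exp(0.241\,m+0.497\,r_1).
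\end{equation}
Put $\gamma_M(s):=(\pi^{-s/2}\Gamma(s/2))^{r_1}((2\pi)^{-s}\Gamma(s))^{r_2}$ and $\xi_M(s):=s(s-1)\Delta_M^{s/2}\gamma_M(s)\zeta_M(s)$. By \cite[Lemma 1]{Stark}, for real $\sigma>1$,
\begin{equation}\label{eq:Hadamard}
\frac{\xi_M'}{\xi_M}(\sigma)=\sum_{\rho}\operatorname{Re}\frac1{\sigma-\rho},
\end{equation}
where $\rho$ runs over the non-trivial zeros of $\zeta_M$. Every term is positive, and $\gamma_M$ decreases on $[1,2]$. Hence
\begin{equation}\label{eq:Monotone}
Z_M(\sigma):=\sigma(\sigma-1)\Delta_M^{(\sigma-1)/2}\zeta_M(\sigma)\quad\text{increases on $[1,2]$, and }Z_M(1)=\kappa_M.
\end{equation}
Finally, by \cite[Lemma 3]{Stark}, if $M\neq\Q$ then
\begin{equation}\label{eq:Stark}
\zeta_M\text{ has at most one zero, counted with multiplicity, in }|s-1|\leq(4\log\Delta_M)^{-1}.
\end{equation}

\section{Algebraic integers with few conjugates off the unit circle}\label{sec:Circle}

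This section proves the following two statements.

\begin{proposition}\label{prop:Count}
For $r,n\geq1$ we have $|\cS_r(n,L)|\leq\exp\left(O_r\left(e^{2rL}\sqrt{n(L+\log 2n)}\right)\right)$.
\end{proposition}

\begin{lemma}\label{lem:Norm}
Let $\alpha\in\cS_4(n,L)$ and $m\geq1$, with $\alpha^m\ne1$. Then $\log|\Nm_{\Q(\alpha)/\Q}(1-\alpha^m)|\ll mL\sqrt n\log 2n$.
\end{lemma}

Both rest on a mean square bound for power sums. For $\alpha\in\cS_r(n,L)$, let $U$ be the set of its conjugates of modulus $1$ and put $u_j:=\sum_{\beta\in U}\beta^j$. These numbers are real, since $U$ is stable under complex conjugation.

\begin{lemma}[{cf.\ \cite[Section 3]{Fra}}]\label{lem:Energy}
For $\alpha\in\cS_r(n,L)$ we have $\sum_{j\geq1}e^{-j/n}u_j^2/j\ll_r n(L+\log 2n)$.
\end{lemma}

\begin{proof}
The sum of $\log|\beta-\beta'|$ over ordered pairs of distinct conjugates is non-negative, being the logarithm of a positive integer. At most $2rn$ pairs involve a conjugate outside $U$, and each contributes at most $\log(2e^L)\leq2L$. Therefore
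$$\sum_{\beta\neq\beta'\in U}\log|1-\beta\overline{\beta'}|\geq-4rnL.$$
For $|z|=1$ and $t>0$ we have $|1-e^{-t}z|^2=(1-e^{-t})^2+e^{-t}|1-z|^2$, so
\begin{equation}\label{eq:Smooth}
\log|1-z|\leq\log|1-e^{-t}z|+t/2.
\end{equation}
Take $t=1/n$ and note that $-\log(1-e^{-1/n})\leq\log(n+1)$. Expanding the logarithm,
$$\sum_{j\geq1}\frac{e^{-j/n}u_j^2}{j}=-\sum_{\beta,\beta'\in U}\log|1-e^{-1/n}\beta\overline{\beta'}|\leq4rnL+\frac n2+n\log(n+1).$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Norm}]
The conjugates outside $U$ contribute at most $4(mL+\log2)$. By \eqref{eq:Smooth} with $t=m/n$, those in $U$ contribute at most
$$\frac m2+\sum_{j\geq1}\frac{e^{-jm/n}|u_{jm}|}{j}\leq\frac m2+\Big(\sum_{j\geq1}\frac{e^{-jm/n}}{j}\Big)^{1/2}\Big(m\sum_{j\geq1}\frac{e^{-jm/n}u_{jm}^2}{jm}\Big)^{1/2}.$$
The first sum on the right is at most $\log(n+1)$, and the second is bounded by Lemma \ref{lem:Energy}.
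\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Count}]
Put $K:=(2e^L)^{2r}$. For $\alpha\in\cS_r(n,L)$ let $s_j\in\Z$ be the trace of $\alpha^j$ from $\Q(\alpha)$ to $\Q$. Let $b_j$ be the integer obtained by rounding $2Ku_j/j$ towards zero. We call
$$(s_1,\ldots,s_{2r};\,b_1,\ldots,b_n)$$
the \textbf{code} of $\alpha$. We first show that the code determines the minimal polynomial, and then count the codes.

\textbf{Step 1.} Let $\alpha$ and $\alpha'$ have the same code, and mark the quantities attached to $\alpha'$ with a prime. Then
\begin{equation}\label{eq:Close}
|u_j-u_j'|<j/K\qquad(1\leq j\leq n).
\end{equation}
Let $\sum_{i=0}^{2r}c_iz^i$ be the product of the factors $1-\beta z$, where $\beta$ runs over the conjugates of $\alpha$ and of $\alpha'$ off the unit circle. We have $c_0=1$ and $\sum_i|c_i|\leq K$. Moreover $\sum_ic_i\beta^{j-i}=0$ for each such $\beta$ and each $j$.

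We prove that $s_j=s_j'$ for all $j\leq n$ by induction. This is given for $j\leq2r$. Let $2r<j\leq n$, and assume it for all smaller indices. Then
$$s_j-s_j'=\sum_{i=0}^{2r}c_i(s_{j-i}-s'_{j-i})=\sum_{i=0}^{2r}c_i(u_{j-i}-u'_{j-i}),$$
so $|s_j-s_j'|<j$ by \eqref{eq:Close}. On the other hand, write the minimal polynomial of $\alpha$ as $z^n+e_1z^{n-1}+\cdots+e_n$. Newton's identities
$$s_i+e_1s_{i-1}+\cdots+e_{i-1}s_1+ie_i=0\qquad(1\leq i\leq n)$$
show that $e_i=e_i'$ for $i<j$, and then that $s_j-s_j'=j(e_j'-e_j)$ is a multiple of $j$. Thus $s_j=s_j'$. It follows that $\alpha$ and $\alpha'$ have the same minimal polynomial.

\textbf{Step 2.} Since $|s_j|\leq ne^{2rL}$ for $j\leq2r$, there are at most $(3ne^{2rL})^{2r}$ choices for $s_1,\ldots,s_{2r}$. By Lemma \ref{lem:Energy},
$$\sum_{j\leq n}j|b_j|\leq\sum_{j\leq n}jb_j^2\leq4K^2\sum_{j\leq n}\frac{u_j^2}{j}\leq T,\qquad T:=C_rK^2n(L+\log2n),$$
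for a suitable constant $C_r$. For any $\tau>0$, the number of integer sequences with $\sum j|b_j|\leq T$ is at most
$$e^{\tau T}\prod_{j\geq1}\sum_{b\in\Z}e^{-\tau j|b|}\leq e^{\tau T}\prod_{j\geq1}(1-e^{-\tau j})^{-2}\leq\exp\Big(\tau T+\frac{\pi^2}{3\tau}\Big).$$
With $\tau=T^{-1/2}$ this is at most $\exp(5\sqrt T)$. Each minimal polynomial has $n$ roots, so $|\cS_r(n,L)|\leq n(3ne^{2rL})^{2r}\exp(5\sqrt T)$, as required.
\end{proof}

\section{Arithmetic of the trace field}\label{sec:Field}

Let $(k,\lambda)$ be a short pair. Put $d:=[k:\Q]$ and $l:=k(\lambda)$, and let $\chi$ be the character of $l/k$. We write $X\lesssim Y$ if for every $\varepsilon>0$ there is a constant $C_\varepsilon$, independent of $L$, $k$ and $\lambda$, such that
$$X\leq\exp(C_\varepsilon L^3)\,\Delta_k^{\varepsilon}\,Y.$$
By Minkowski's bound, $d\lesssim1$. Since $L\sqrt d\log2d\ll Ld^{2/3}\leq\varepsilon d+\varepsilon^{-2}L^3$, we also have
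\begin{equation}\label{eq:Negligible}
\exp\left(O(L\sqrt d\log2d)\right)\lesssim1.
\end{equation}

\subsection{Small primes and $L$-values}

\begin{lemma}\label{lem:SmallPrimes}
We have $\Delta_{l/k}\lesssim1$. For fixed $x\geq2$ and fixed $\sigma>1$ we have $2^{\pi_k(x)}\lesssim1$ and $\zeta_k(\sigma)\lesssim1$.
\end{lemma}

\begin{proof}
The degree of $\lambda$ is at most $2d$, and $[l:\Q(\lambda)]\leq2$. So Lemma \ref{lem:Norm} gives
\begin{equation}\label{eq:NormL}
\log|\Nm_{l/\Q}(1-\lambda^m)|\ll mL\sqrt d\log2d\qquad(m\geq1).
\end{equation}
The relative discriminant of $l/k$ divides $(\lambda-\lambda^{-1})^2$. As $\lambda$ is a unit, $\Delta_{l/k}\leq|\Nm_{l/\Q}(1-\lambda^2)|\lesssim1$.

If $\pp$ is a prime of $k$ of norm $q$, then each prime of $l$ above $\pp$ divides $1-\lambda^{q^2-1}$. By \eqref{eq:NormL} there are $O(q^2L\sqrt d\log2d)$ such $\pp$. Summing over $q\leq x$ and using \eqref{eq:Negligible} gives $2^{\pi_k(x)}\lesssim1$.

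At most $d$ primes have any given norm. Hence
$$\log\zeta_k(\sigma)\leq2\sum_\pp\Nm\pp^{-\sigma}\leq\pi_k(x)+2d\sum_{q>x}q^{-\sigma}.$$
Given $\varepsilon$, choose $x=x(\varepsilon,\sigma)$ so that the last term is at most $\varepsilon d$. The bound for $\zeta_k(\sigma)$ follows.
\end{proof}

\begin{lemma}\label{lem:LValues}
The following estimates hold.
\begin{enumerate}
\item $(\sigma-1)\zeta_k(\sigma)\lesssim1$, uniformly for $1<\sigma\leq2$. In particular $\kappa_k\lesssim1$.
\item $B(\chi)\lesssim\Delta_k(2\pi)^{-d}/h_k^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1$. For $\sigma\leq1+\varepsilon$, \eqref{eq:Monotone} gives
$$(\sigma-1)\zeta_k(\sigma)\leq Z_k(1+\varepsilon)\leq2\Delta_k^{\varepsilon/2}\zeta_k(1+\varepsilon).$$
For $1+\varepsilon<\sigma\leq2$ the left side is at most $\zeta_k(1+\varepsilon)$. Now (1) follows from Lemma \ref{lem:SmallPrimes}.

For $\sigma\leq1+\varepsilon$, \eqref{eq:Monotone} also gives
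$$L(\sigma,\chi)^{-1}=\frac{Z_k(\sigma)}{Z_l(\sigma)}\Big(\frac{\Delta_l}{\Delta_k}\Big)^{(\sigma-1)/2}\leq\frac{2\Delta_l^{\varepsilon/2}\zeta_k(1+\varepsilon)}{\kappa_l}.$$
For $\sigma>1+\varepsilon$ we have $L(\sigma,\chi)^{-1}\leq\zeta_k(1+\varepsilon)$, while $\kappa_l\leq Z_l(1+\varepsilon)\leq2\Delta_l^{\varepsilon/2}\zeta_k(1+\varepsilon)^2$. In both ranges,
$$L(\sigma,\chi)^{-1}\leq2\Delta_l^{\varepsilon/2}\zeta_k(1+\varepsilon)^3/\kappa_l.$$
Since $\Delta_l\lesssim\Delta_k^2$ and $\varepsilon$ is arbitrary, $B(\chi)\lesssim\kappa_l^{-1}$.

A real conjugate of $\lambda$ lies off the unit circle. So $l$ has at most $8$ real places and at least $d-4$ complex places. The compositum of $l$ with the narrow Hilbert class field of $k$ is an abelian extension of $l$ of degree at least $h_k^+/2$, unramified at all finite places. Hence $h_l\geq2^{-8}h_l^+\geq2^{-9}h_k^+$. By \eqref{eq:Regulator},
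$$\kappa_l^{-1}\ll\Delta_l^{1/2}(2\pi)^{-d}/h_k^+\lesssim\Delta_k(2\pi)^{-d}/h_k^+.$$
\end{proof}

\subsection{Quadratic extensions of $F$}\label{ssec:Quadratic}
When $\K=\C$, the trace field can be a quadratic extension of $F=\Q(\lambda+\lambda^{-1})$. As it has only one complex place, $F$ is then totally real and exactly one real place of $F$ ramifies in it. The next three lemmas will let us sum over these extensions. Write $f:=[F:\Q]$.

\begin{lemma}\label{lem:Genus}
Let $(k,\lambda)$ be a short pair such that $[k:F]=2$ and $k$ has exactly one complex place. Then $t_k\lesssim\Delta_Fe^{-1.476f}\Delta_{k/F}^{1/4}$.
\end{lemma}

\begin{proof}
Let $\tau$ generate the Galois group of $k/F$, and let $\omega$ be the number of finite ramified primes. In all, $\omega+1$ places ramify. By Chevalley's ambiguous class number formula \cite[Chapter 13, \S 4]{Lang}, at most $2^\omega h_F$ classes in $\Cl(k)$ are fixed by $\tau$. The group of coinvariants has the same order as the group of invariants.

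On the $\mathbb F_2$-vector space $W=\Cl(k)/\Cl(k)^2$ we have $(1-\tau)^2=0$. Therefore $|W|\leq|W/(1-\tau)W|^2\leq4^\omega h_F^2$, and
$$t_k\leq2^{2f}|W|\leq4^\omega(2^fh_F)^2.$$
Apply Lemmas \ref{lem:SmallPrimes} and \ref{lem:LValues} to the short pair $(F,\lambda)$. We get $4^\omega\leq4^{\pi_F(256)}\Delta_{k/F}^{1/4}\lesssim\Delta_{k/F}^{1/4}$. By \eqref{eq:Regulator} we also get $2^fh_F\ll\kappa_F\Delta_F^{1/2}e^{-0.738f}\lesssim\Delta_F^{1/2}e^{-0.738f}$.
\end{proof}

\begin{lemma}\label{lem:SumQuadratic}
Let $F$ be totally real of degree $f$, and let $s>1$. Then $\sum_k\Delta_{k/F}^{-s}\leq fh_F\zeta_F(s)$, where $k$ runs over the quadratic extensions of $F$ with exactly one complex place.
\end{lemma}

\begin{proof}
The Hecke character of $k/F$ is determined, up to $h_F$ choices, by its Archimedean components and its restrictions to the local unit groups. There are $f$ choices for the Archimedean components, and $\Delta_{k/F}$ is the norm of the conductor.

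Let $\pp$ have norm $q$. Let $\psi$ run over the non-trivial quadratic characters of the unit group at $\pp$, and let $c(\psi)\geq1$ be the conductor exponent. Each $\psi$ corresponds to two ramified quadratic extensions of $F_\pp$, so Serre's mass formula \cite{Serre} in degree $2$ reads $\sum_\psi q^{-c(\psi)}=q^{-1}$. Thus $\sum_\psi q^{-sc(\psi)}\leq q^{-s}$, and our sum is at most $fh_F\prod_\pp(1+\Nm\pp^{-s})$.
\end{proof}

Let $M/F$ be a quadratic extension with character $\psi$. We call it \textbf{exceptional} if $L(s,\psi)$ has a zero $\rho$ with $|1-\rho|<(32\log\Delta_M)^{-1}$. The next lemma is the classical Landau--Page argument, made uniform in the degree as in \cite{Stark}.

\begin{lemma}\label{lem:Page}
Let $F$ be any number field.
\begin{enumerate}
\item For each $j\geq0$, at most one exceptional $M/F$ satisfies $2^j<\log\Delta_M\leq2^{j+1}$.
\item If $M/F$ is not exceptional, then $B(\psi)\ll\zeta_F(1+1/\log\Delta_M)$.
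\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that there are two, $M_1$ and $M_2$, with characters $\psi_1$ and $\psi_2$. Their compositum has discriminant at most $\Delta_{M_1}^2\Delta_{M_2}^2\leq\exp(2^{j+3})$. Its zeta function is $\zeta_F(s)L(s,\psi_1)L(s,\psi_2)L(s,\psi_1\psi_2)$, which has two zeros within $2^{-j-5}$ of $1$. This contradicts \eqref{eq:Stark}.

(2) Put $\sigma_0:=1+1/\log\Delta_M$. Since $\Delta_M\geq3$, we have $\sigma_0<2$. For $\sigma\geq\sigma_0$ we have $L(\sigma,\psi)^{-1}\leq\zeta_F(\sigma)\leq\zeta_F(\sigma_0)$.

Now let $1<\sigma\leq\sigma_0$. Every non-trivial zero $\rho$ of $L(s,\psi)$ satisfies $|\sigma-\rho|\geq|1-\rho|\geq(\sigma_0-1)/32$. Hence $|\sigma_0-\rho|\leq33|\sigma-\rho|$, and
$$\operatorname{Re}\frac1{\sigma-\rho}\leq33^2\operatorname{Re}\frac1{\sigma_0-\rho}.$$
These zeros are among those of $\zeta_M$. Using \eqref{eq:Hadamard} for $M$ and for $F$, we get
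$$\frac{L'}{L}(\sigma,\psi)\leq33^2\,\frac{\xi_M'}{\xi_M}(\sigma_0)+O([M:\Q])\ll\log\Delta_M,$$
because $\xi_M'/\xi_M(\sigma_0)\leq1+\frac32\log\Delta_M$. Integrating over $[\sigma,\sigma_0]$ gives $L(\sigma,\psi)^{-1}\ll L(\sigma_0,\psi)^{-1}\leq\zeta_F(\sigma_0)$.
\end{proof}

\section{Counting quaternion algebras}\label{sec:Algebras}

Let $(k,\lambda)$ be a short pair with $k$ admissible, and keep the notation $d,l,\chi$. Let $\cN_a(V;k,\lambda)$ be the number of classes $(k,A)$ with $\Vol_a\leq V$ such that no prime dividing $\dd(A)$ splits in $l$. Define the \textbf{weight} of the pair by
$$W(k,\lambda):=(4\pi^2)^d\,\Delta_k^{-3/2}\,t_k\,B(\chi).$$

\begin{proposition}\label{prop:Algebras}
Uniformly for $V\geq3$, we have $\cN_a(V;k,\lambda)\lesssim W(k,\lambda)\,V(\log V)^{a/2-1}$.
\end{proposition}

\begin{proof}
Write $\varphi=\varphi_a$. Let $\cP$ be the set of primes of $k$ of norm at least $5$ that do not split in $l$. We have $\varphi(\pp)\geq2$ for $\pp\in\cP$, and $\varphi(\pp)\geq1/2$ for every $\pp$. Below, $\dd$ and $\ee$ denote squarefree products of primes in $\cP$. Let $S(Y)$ be the number of $\dd$ with $\varphi(\dd)\leq Y$.

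Remove from $\dd(A)$ its prime factors of norm at most $4$. By \eqref{eq:Volume}, there is an absolute constant $C\geq1$ such that
\begin{equation}\label{eq:Reduce}
\cN_a(V;k,\lambda)\leq2^{\pi_k(4)}S(Y),\qquad Y:=C\,2^{\pi_k(4)}(4\pi^2)^d\Delta_k^{-3/2}t_kV.
\end{equation}
We may assume $Y\geq1$, as otherwise $S(Y)=0$. Put $u:=\log(eY)\geq1$ and $\sigma:=1+1/u$.

\textbf{Step 1.} We apply the usual Chebyshev argument for multiplicative functions (compare \cite[Chapter 0]{HaTe} and \cite[Section 3]{LMPT}), keeping track of $d$. For $y\geq1$,
$$\sum_{\pp\in\cP,\ \varphi(\pp)\leq y}\log\varphi(\pp)\leq d\sum_{p\leq3y}\log p\ll dy.$$
Since $\log(ex)\leq x$, it follows that
\begin{align*}
uS(Y)&=\sum_{\varphi(\dd)\leq Y}\Big(\log\frac{eY}{\varphi(\dd)}+\sum_{\pp\mid\dd}\log\varphi(\pp)\Big)\\
&\leq\sum_{\varphi(\ee)\leq Y}\Big(\frac Y{\varphi(\ee)}+\sum_{\pp\in\cP,\ \varphi(\pp)\leq Y/\varphi(\ee)}\log\varphi(\pp)\Big)\ll dY\sum_{\varphi(\ee)\leq Y}\frac1{\varphi(\ee)}.
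\end{align*}
As $Y^{\sigma-1}\leq e$, the last sum is at most $e\prod_{\pp\in\cP}(1+\varphi(\pp)^{-\sigma})$.

Put $P:=\sum_{\pp\in\cP}\Nm\pp^{-\sigma}$. For $q\geq5$ we have $(q-1)^{-\sigma}\leq q^{-\sigma}+4q^{-2}$. Also $a^\sigma\leq a+2/u\leq4$. Consequently,
\begin{equation}\label{eq:SBound}
S(Y)\ll\frac{dY}{u}\,\zeta_k(2)^{16}\exp\big((a+2/u)P\big).
\end{equation}

\textbf{Step 2.} By Lemma \ref{lem:LValues}(1), $e^P\leq\zeta_k(\sigma)\lesssim u$. Hence $e^{2P/u}\lesssim u^{2/u}\ll1$.

To bound $e^{aP}$, put $x=\Nm\pp^{-\sigma}$ and consider the Euler factor of $\zeta_k(\sigma)/L(\sigma,\chi)$ at $\pp$. It equals $1$ if $\pp$ splits, $(1+x)/(1-x)\geq e^{2x}$ if $\pp$ is inert, and $(1-x)^{-1}\geq e^{2x}/\Nm\pp$ if $\pp$ ramifies. By Lemmas \ref{lem:SmallPrimes} and \ref{lem:LValues}(1),
$$e^{2P}\leq\Delta_{l/k}\,\frac{\zeta_k(\sigma)}{L(\sigma,\chi)}\lesssim uB(\chi).$$
Since $B(\chi)\geq1$ and $d\,\zeta_k(2)^{16}\lesssim1$, the bound \eqref{eq:SBound} becomes $S(Y)\lesssim Yu^{a/2-1}B(\chi)$.

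Finally, $V\leq Y\Delta_k^{3/2}$, so $\log V\ll u\log2\Delta_k\lesssim u$. As $a/2-1\leq0$, this gives $u^{a/2-1}\lesssim(\log V)^{a/2-1}$. The proposition follows from \eqref{eq:Reduce} and $2^{\pi_k(4)}\lesssim1$.
\end{proof}

\section{Proof of the main estimate}\label{sec:Main}

By Lemma \ref{lem:Geodesic} and Proposition \ref{prop:Algebras},
\begin{equation}\label{eq:Total}
\cN_a(V,L)\leq e^{O(L^3)}\,V(\log V)^{a/2-1}\sum_\lambda\Sigma(\lambda),\qquad\Sigma(\lambda):=\sum_k\Delta_k^{0.001}W(k,\lambda).
\end{equation}
The sums run over the short pairs with $k$ admissible, and for $\K=\R$ only over those with $k=F$. We estimate the inner sum first.

\subsection{The sum over trace fields}

\begin{proposition}\label{prop:Inner}
If $\lambda$ has degree $n$, then $\Sigma(\lambda)\leq e^{O(L^3)}e^{-n/200}$.
\end{proposition}

\begin{proof}
We may assume that the sum is not empty. Then $F$ has at most one complex place, and its degree is $f=n/2$. By \eqref{eq:Odlyzko} it is enough to prove that $\Sigma(\lambda)\leq e^{O(L^3)}\Delta_F^{-0.004}$.

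For every $k$ in the sum we have $t_k\leq h_k^+$. Lemma \ref{lem:LValues}(2), the bound \eqref{eq:Odlyzko} and the inequality $2\pi<60^{0.45}$ therefore give
\begin{equation}\label{eq:Crude}
W(k,\lambda)\lesssim(2\pi)^d\Delta_k^{-1/2}\ll\Delta_k^{-0.05}.
\end{equation}

\textbf{Case 1: $k=F$.} This single term is bounded as required by \eqref{eq:Crude}. For $\K=\R$ there are no other terms.

In the remaining terms $\K=\C$, the field $F$ is totally real, and $l=k(\lambda)$ is biquadratic over $F$. Its intermediate fields are $k$, $F(\lambda)$ and a third field $M$. For fixed $\lambda$, the field $M$ determines $k$. Let $\chi_0$ and $\psi$ be the characters of $F(\lambda)/F$ and $M/F$. Then
\begin{equation}\label{eq:Factor}
L(s,\chi)=L(s,\chi_0)L(s,\psi),\qquad\Delta_F^2\leq\Delta_M\leq\Delta_l^{1/2}\lesssim\Delta_k.
\end{equation}

\textbf{Case 2: $M/F$ is exceptional.} By \eqref{eq:Crude} and \eqref{eq:Factor},
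$$\Delta_k^{0.001}W(k,\lambda)\leq e^{O(L^3)}\Delta_M^{-0.04}\leq e^{O(L^3)}\Delta_F^{-0.04}\Delta_M^{-0.02}.$$
By Lemma \ref{lem:Page}(1), the sum of $\Delta_M^{-0.02}$ over the exceptional $M$ is at most $\sum_{j\geq0}\exp(-0.02\cdot2^j)\ll1$.

\textbf{Case 3: $M/F$ is not exceptional.} Apply Lemma \ref{lem:LValues} to the short pair $(F,\lambda)$. Its first part and Lemma \ref{lem:Page}(2) give $B(\psi)\lesssim\log\Delta_M\lesssim1$. Its second part then gives
$$B(\chi)\leq B(\chi_0)B(\psi)\lesssim\Delta_F(2\pi)^{-f}/h_F.$$
We have $d=2f$ and $\Delta_k=\Delta_F^2\Delta_{k/F}$. Using Lemma \ref{lem:Genus}, we obtain
$$W(k,\lambda)\lesssim\frac{\big((2\pi)^3e^{-1.476}\big)^f}{h_F\,\Delta_F\,\Delta_{k/F}^{5/4}}.$$
Now $(2\pi)^3e^{-1.476}<57<60^{0.988}$, so the numerator is $\ll\Delta_F^{0.988}$ by \eqref{eq:Odlyzko}. Taking $\varepsilon=0.001$ in the definition of $\lesssim$ gives
$$\Delta_k^{0.001}W(k,\lambda)\leq e^{O(L^3)}\,h_F^{-1}\,\Delta_F^{-0.008}\,\Delta_{k/F}^{-6/5}.$$
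By Lemma \ref{lem:SumQuadratic}, these terms add up to at most $e^{O(L^3)}f\zeta_F(6/5)\Delta_F^{-0.008}$. Lemma \ref{lem:SmallPrimes}, applied to $(F,\lambda)$, shows that this is at most $e^{O(L^3)}\Delta_F^{-0.004}$.
\end{proof}

\subsection{The sum over units and the conclusion}
By Proposition \ref{prop:Count} with $r=4$, the number of units of degree $n$ in \eqref{eq:Total} is at most $\exp(C_1e^{9L}n^{2/3})$ for an absolute constant $C_1$. Young's inequality gives $C_1e^{9L}n^{2/3}\leq n/400+O(e^{27L})$. Hence, by Proposition \ref{prop:Inner},
$$\sum_\lambda\Sigma(\lambda)\leq\exp\big(O(e^{27L})\big)\sum_{n\geq1}e^{-n/400}\leq\exp\big(O(e^{27L})\big).$$
Substituting this in \eqref{eq:Total} proves Theorem \ref{thm:Main}.\qed

\section{Applications}\label{sec:Applications}

\subsection{Density of classes with a short geodesic}
The lower bounds that we need come from a single field.

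\begin{lemma}\label{lem:Lower}
Let $k=\Q$ or $\Q(i)$. Let $\cP$ be either the set of all primes of $k$, in which case put $\delta=1$, or the set of primes inert in $k(\sqrt5)$, in which case put $\delta=1/2$. For large $Y$, there are $\gg Y(\log Y)^{a\delta-1}$ squarefree products $\dd$ of an even number of primes in $\cP$ with $\varphi_a(\dd)\leq Y$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_a$ and let $0<\eta<1/4$ be a constant. Give weight $1/\varphi(\ee)$ to each squarefree product $\ee$ of primes $\pp\in\cP$ with $5\leq\Nm\pp\leq Y^\eta$. By Mertens' estimate for $\cP$, the total weight is
$$\Pi=\prod_\pp\big(1+1/\varphi(\pp)\big)\asymp(\eta\log Y)^{a\delta}.$$
The products with an odd number of factors have weight $\frac12\big(\Pi-\prod_\pp(1-1/\varphi(\pp))\big)\geq\frac12(\Pi-1)$. The weighted mean of $\log\varphi(\ee)$ is $\sum_\pp\log\varphi(\pp)/(1+\varphi(\pp))\ll\eta\log Y$. By Markov's inequality we can fix $\eta$ so that the products with $\varphi(\ee)>\sqrt Y$ have weight at most $\Pi/4$.

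Take $\ee$ with an odd number of factors and $\varphi(\ee)\leq\sqrt Y$. By Chebotarev's theorem, there are $\gg Y/(\varphi(\ee)\log Y)$ primes $\pp\in\cP$ with $Y^\eta<\Nm\pp\leq Y/\varphi(\ee)$. The ideals $\ee\pp$ obtained in this way are distinct and have the required properties. Their number is $\gg\Pi Y/\log Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Density}]
Take $k=\Q$ if $\K=\R$ and $k=\Q(i)$ if $\K=\C$. Each ideal in Lemma \ref{lem:Lower} equals $\dd(A)$ for a quaternion algebra $A$ split at infinity. At most two ideals give the same class, and $\Vol_a\asymp\varphi_a(\dd(A))$ by \eqref{eq:Volume}. The case $\delta=1$ yields
\begin{equation}\label{eq:AllClasses}
\cN_a(V)\gg V(\log V)^{a-1}.
\end{equation}
In the case $\delta=1/2$, the field $k(\sqrt5)$ embeds in $A$. The image of $(3+\sqrt5)/2$ is integral of reduced norm one, so it lies in the norm one group of a maximal order. Its translation length is $2\log\frac{3+\sqrt5}2<2$. Hence $\cN_a(V,L)\gg V(\log V)^{a/2-1}$ for $L\geq2$. Together with Theorem \ref{thm:Main}, these bounds prove all three assertions.
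\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Growth}]
For $L=\frac1{30}\log\log\log V$ we have $e^{27L}=(\log\log V)^{9/10}$, so $\exp(Ce^{27L})=(\log V)^{o(1)}$. Divide the bound of Theorem \ref{thm:Main} by \eqref{eq:AllClasses}.
\end{proof}

\subsection{Trace fields of lattices in simple Lie groups}

\begin{proof}[Proof of Theorem \ref{thm:Fields}]
Put $r:=\dim G$, and let $\Gamma\subset G$ be an arithmetic lattice with adjoint trace field $k\subset\R$. Then $k$ is totally real. There is an adjoint $k$-group $\mathbf G$, with $\mathbf G(\R)^\circ=G$ and compact at the other real places, such that $\Gamma$ is commensurable with the group of integral points of $\mathbf G$. Since $\mathbf G$ is adjoint, $\Gamma\subset\mathbf G(k)$ \cite{Bor66}.

The translation length of a semisimple element $g\in G$ is comparable to the logarithm of the spectral radius of $\Ad g$. A closed geodesic of length at most $L$ therefore gives $g\in\Gamma$ such that $\Ad g$ has spectral radius in $(1,e^{L'}]$, where $L'\geq1$ depends only on $G$ and $L$. Let $\lambda$ be an eigenvalue of $\Ad g$ with $|\lambda|>1$. It is an algebraic integer, because a power of $g$ is an integral point.

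The characteristic polynomial of $\Ad g$ has degree $r$ and coefficients in $k$. Its image under any non-identity embedding of $k$ has all its roots on the unit circle. So $\lambda\in\cS_r(n,L')$ for some $n\leq r[k:\Q]$. Moreover, an automorphism of $\overline\Q$ that fixes $\lambda$ must be the identity on $k$, and so $k\subset\Q(\lambda)$.

It follows that $k$ is generated by the coefficients of the minimal polynomial of $\lambda$ over $k$. This polynomial has at most $r$ roots, all of them conjugates of $\lambda$. Thus each $\lambda$ arises from at most $(n+1)^r$ fields. By Proposition \ref{prop:Count}, the number of fields in $\mathcal K$ of degree at most $d$ is at most
$$\sum_{n\leq rd}(n+1)^r|\cS_r(n,L')|\leq\exp\big(O_{G,L}(\sqrt{d\log2d})\big).$$
The second assertion follows, since a field of discriminant at most $X$ has degree $O(\log X)$.
\end{proof}

\end{document}
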